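\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\case}[1]{\smallskip\noindent\textbf{(#1)}}

\begin{document}

\title{Alternating groups and edge-transitive strongly regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

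\begin{abstract}
We study strongly regular graphs $\Gamma$ with an edge-transitive automorphism group $G$ whose socle is the alternating group $\Alt_n$. We prove that if $G$ is vertex-primitive, then either $\Gamma$ is the triangular graph $T(n)$ or its complement, or $n\leq 10$ and $\Gamma$ belongs to an explicit list of graphs on $35$, $36$, $45$, $120$, $126$ or $280$ vertices. Nothing is assumed about the parameters of $\Gamma$ or the rank of $G$. For $n\geq 10^5$, we also show that vertex-primitivity is automatic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{strongly regular graph} with parameters $(v,k,\lambda,\mu)$ is a non-complete graph $\Gamma$ of valency $k$ on $v$ vertices in which two distinct vertices have $\lambda$ common neighbours if they are adjacent, and $\mu$ common neighbours otherwise. We call $\Gamma$ \emph{nontrivial} if $0<\mu<k$. An \emph{arc} is an ordered pair of adjacent vertices. A group $G$ of automorphisms of $\Gamma$ is \emph{edge-transitive} or \emph{arc-transitive} if it has a single orbit on edges or on arcs, respectively, and it is \emph{vertex-primitive} if its action on the vertices is primitive. The \emph{triangular graph} $T(n)$ has as vertices the $2$-subsets of an $n$-set, two of them being adjacent when they meet. The remaining notation is collected in Section~\ref{sec:defn}.

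This paper is concerned with edge-transitive groups of strongly regular graphs whose socle is alternating. Groups that are transitive on both arcs and non-arcs have rank $3$, and those with alternating socle were determined by Bannai \cite{Bannai}. His work has been extended to distance-transitive graphs \cite{Ivanov,LPS87} and to primitive groups of larger, but still bounded, rank \cite{MS}. Edge-transitivity alone places no evident bound on the rank. Morris, Praeger and Spiga \cite{MPS} began a general study of edge-transitive strongly regular graphs, and showed that the graphs which are irreducible under normal quotients have quasiprimitive automorphism groups. For alternating socle, the closest result known to us is due to Cannon, Bamberg and Praeger \cite{CBP}, who settled the actions on subsets. Here we treat all primitive actions.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a nontrivial strongly regular graph, and let $G$ be an edge-transitive and vertex-primitive automorphism group of $\Gamma$ with socle $\Alt_n$, where $n\geq 5$. Then either $\Gamma$ is $T(n)$ or its complement and $G$ is $\Alt_n$ or $\Sym_n$, or $\Gamma$ and $G$ are as in one of the lines of {\rm Table~\ref{tbl:main}}. All of these possibilities occur.
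\end{theorem}

\begin{table}[ht]
\centering\small
\caption{The exceptional graphs in Theorem~\ref{thm:main}}\label{tbl:main}
\begin{tabular}{cllllll}
\hline\noalign{\smallskip}
Line & $v$ & $k$ & $\lambda$ & $\mu$ & $G$ & Vertices or graph\\
\noalign{\smallskip}\hline\noalign{\smallskip}
1 & 35 & 16 & 6 & 8 & $\Alt_8$, $\Sym_8$ & partitions of type $4^2$\\
2 & 35 & 18 & 9 & 9 & $\Alt_8$, $\Sym_8$ & partitions of type $4^2$\\
3 & 35 & 18 & 9 & 9 & $\Alt_7$, $\Sym_7$ & $3$-subsets\\
4 & 36 & 10 & 4 & 2 & $\PGL_2(9)$, $\M_{10}$, $\PGaL_2(9)$ & $6\times 6$ lattice graph\\
5 & 45 & 16 & 8 & 4 & $\PGL_2(9)$, $\M_{10}$, $\PGaL_2(9)$ & $T(10)$\\
6 & 120 & 56 & 28 & 24 & $\Sym_8$ & cosets of $\PGL_2(7)$\\
7 & 120 & 56 & 28 & 24 & $\Alt_9$ & cosets of $\PGaL_2(8)$\\
8 & 120 & 63 & 30 & 36 & $\Alt_9$ & cosets of $\PGaL_2(8)$\\
9 & 120 & 63 & 30 & 36 & $\Alt_{10}$, $\Sym_{10}$ & $3$-subsets\\
10 & 126 & 25 & 8 & 4 & $\Alt_{10}$, $\Sym_{10}$ & partitions of type $5^2$\\
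11 & 126 & 100 & 78 & 84 & $\Alt_{10}$, $\Sym_{10}$ & partitions of type $5^2$\\
12 & 280 & 162 & 96 & 90 & $\Alt_9$, $\Sym_9$ & partitions of type $3^3$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
\multicolumn{7}{l}{Note: Outside lines 4 and 5, $\Gamma$ is the unique orbital graph of valency $k$.}
\end{tabular}
\end{table}

Edge-transitivity does not always force vertex-primitivity. For instance, $\Sym_5\cong\PGL_2(5)$ is arc-transitive on $T(6)$, but its vertex-stabiliser is a Sylow $2$-subgroup, which is not maximal. Our second result shows that this does not happen in large degree.

\begin{theorem}\label{thm:large}
Let $\Gamma$ be a nontrivial strongly regular graph with an edge-transitive automorphism group $G$ whose socle is $\Alt_n$. If $n\geq 10^5$, then $G$ is vertex-primitive, and $\Gamma$ is $T(n)$ or its complement.
\end{theorem}

The constant $10^5$ is crude, and we do not classify the vertex-imprimitive groups below it.

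\begin{corollary}\label{cor:main}
A group $G$ as in Theorem~{\rm\ref{thm:main}} or~{\rm\ref{thm:large}} is arc-transitive. If $n\geq 11$, then it has rank $3$.
\end{corollary}

\subsection{Outline of proofs}\label{sec:outline}
Our starting point is the method used by Alavi, Bayat and Daneshkhah \cite{ABD} for flag-transitive symmetric $(v,k,\lambda)$ designs with $\lambda$ prime. There the parameters force $v$ to be odd, which restricts the point-stabiliser, and each candidate is tested against the condition that $k$ divides $\lambda d$ for every nontrivial subdegree $d$ (see also \cite{Davies}). In Lemma~\ref{lem:div}, we carry both steps over to strongly regular graphs with arbitrary parameters: either a prime divides all nontrivial subdegrees, or $v$ is odd. In both cases a vertex-stabiliser $H$ contains a Sylow subgroup of $G$.

If $H$ is primitive of degree $n$, then Jordan's theorems and order bounds give $n\leq 12$. The actions on subsets and on partitions into two parts are handled by counting common neighbours. The main case is that of partitions into at least three parts. Here the Sylow condition forces the size of the parts to be a prime power, but we have no analogue of the upper bound on $\lambda$ that is available in \cite{ABD}. We replace it by an eigenvalue estimate (Lemma~\ref{lem:eigen}). Together with the absolute bound, this leaves finitely many actions, which we examine individually. Theorem~\ref{thm:main} then follows from Propositions~\ref{prop:small}--\ref{prop:prim}, and Theorem~\ref{thm:large} is deduced with the same tools. Apart from the cited results and tables, the proofs use only hand calculation.

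\subsection{Definitions and notation}\label{sec:defn}
Groups and graphs are finite, and $\Gamma(\alpha)$ is the set of neighbours of a vertex $\alpha$. The groups $\Alt_n$ and $\Sym_n$ act naturally on a set $\Omega$ of $n$ \emph{letters}. A partition of \emph{type $a^b$} divides $\Omega$ into $b$ parts of size $a$. For a prime $p$, the largest power of $p$ dividing $m$ is denoted by $m_p$. The \emph{suborbits} of a transitive group are the orbits of a stabiliser $G_\alpha$, and the \emph{subdegrees} are their lengths. Those other than $\{\alpha\}$ are \emph{nontrivial}. The \emph{orbitals} are the orbits on ordered pairs. We follow \cite{BvM} for graphs and \cite{Atlas,DM} for groups.

\section{Examples and Comments}\label{sec:examples}

All the graphs in Theorem~\ref{thm:main} are known. We describe them here, and this proves the existence part of the theorem.

\begin{example}\label{ex:rank3}
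The groups $\Alt_n$ and $\Sym_n$ have rank $3$ on $2$-subsets, with orbital graphs $T(n)$ and its complement. They also have rank $3$ on partitions of types $4^2$ and $5^2$, and $\Alt_9$ has rank $3$ on the cosets of $\PGaL_2(8)$; see \cite{Bannai,BvM}. This gives lines 1, 2, 7, 8, 10 and 11 of Table~\ref{tbl:main}.
\end{example}

\begin{example}\label{ex:triples}
For $n=7$ or $10$, join two $3$-subsets of $\Omega$ when they have exactly one letter in common. We obtain lines 3 and 9; see \cite{CBP} or the proof of Proposition~\ref{prop:subsets}.
\end{example}

\begin{example}\label{ex:six}
Let $G$ be $\PGL_2(9)$, $\M_{10}$ or $\PGaL_2(9)$. Then $G$ interchanges the two actions of $\Alt_6$ on six points, and it is arc-transitive on the lattice graph whose vertex set is the product of these two sets. Since $G$ is $3$-transitive of degree $10$, it is also arc-transitive on $T(10)$. Both actions are primitive \cite{Atlas}. These are lines 4 and 5.
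\end{example}

\begin{example}\label{ex:s8}
Let $G=\Sym_8$ act on the $120$ cosets of $H=\PGL_2(7)$. The cosets containing a transposition form a suborbit of length $28$, and those containing a $3$-cycle form one of length $56$. The other nontrivial suborbits cover $35$ points. Their lengths are multiples of $7$, as an element of order $7$ fixes just one point, and $H$ has no subgroup of index $7$ or $35$. So the subdegrees are $1,14,21,28,56$.

By the factorisation $\Sp_6(2)=\Sym_8\,\mathrm{G}_2(2)$ in \cite{LPS90}, this action extends to the rank $3$ action of $\Sp_6(2)$ with subdegrees $1,56,63$. The two orbital graphs of valency $56$ must coincide, and we obtain line 6.
\end{example}

\begin{example}\label{ex:MR}
The groups $\Alt_9$ and $\Sym_9$ have subdegrees $1,27,36,54,162$ on the $280$ partitions of type $3^3$. Mathon and Rosa \cite{MR} found an invariant strongly regular graph with parameters $(280,117,44,52)$. As $117=27+36+54$, its complement is the orbital graph of valency $162$. This is line 12.
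\end{example}

\section{Preliminaries}\label{sec:pre}

Throughout this section, $\Gamma$ is a nontrivial strongly regular graph with vertex set $V$ and adjacency matrix $A$. On the space orthogonal to the constant vectors, $A$ has two eigenvalues $r>0>t$, which we call the \emph{restricted} eigenvalues. Their multiplicities are $f$ and $g$, respectively. We set
\[
\rho=\mu/k\qquad\text{and}\qquad \sigma=\max\{r,-t\}/k .
\]

\begin{lemma}\label{lem:basic}{\rm\cite[Chapter 1]{BvM}}
Let $\{\theta,\theta'\}=\{r,t\}$. Then
\begin{enumerate}[\rm (a)]
\item $k(k-\lambda-1)=\mu(v-k-1)$, $rt=\mu-k$ and $\mu v=(k-r)(k-t)$;
\item the multiplicity of $\theta$ is $(k+(v-1)\theta')/(\theta'-\theta)$;
\item if $\theta$ is rational or $f\neq g$, then $r$ and $t$ are integers;
\item $fr^2+gt^2=k(v-k)$ and $fg(r-t)^2=vk(v-k-1)$;
\item {\rm (absolute bound)} $2v\leq f(f+3)$ and $2v\leq g(g+3)$.
\end{enumerate}
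\end{lemma}

Part (a) gives
\begin{equation}\label{eq:density}
v<k(1+1/\rho)\qquad\text{and}\qquad v<k(1+\sigma)/\rho .
\end{equation}
With $\varphi=\theta/k$, it also gives $\rho v=(1-\varphi)(k-\theta')$, and
\begin{equation}\label{eq:test}
\theta'=\frac{\rho-1}{\varphi},\qquad \theta+1=\rho W,\qquad\text{where }\ W=1+\frac{v\varphi}{1-\varphi}.
\end{equation}

\begin{lemma}\label{lem:tables}{\rm\cite[Chapters 1 and 12]{BvM}}
\begin{enumerate}[\rm (a)]
\item If $v=36$, then $k\in\{10,14,15,20,21,25\}$. If $k=10$, then $\Gamma$ is the $6\times6$ lattice graph, and if $k=20$, then $\{f,g\}=\{15,20\}$.
\item If $v=45$, then $k\in\{12,16,22,28,32\}$. If $k=16$, then $\Gamma$ is $T(10)$.
\item If $v=120$ and $k\in\{7,14,21,28,42,56\}$, then $(k,r,t)$ is $(28,12,-2)$, $(42,2,-12)$ or $(56,8,-4)$.
\end{enumerate}
\end{lemma}

Now let $G$ be edge-transitive on $\Gamma$. Since $\Gamma$ is connected and not bipartite, $G$ is transitive on $V$. Let $H=G_\alpha$, and let $\e\in\{1,2\}$ be the number of $G$-orbits on arcs. Then $\Gamma(\alpha)$ consists of $\e$ suborbits of length $k/\e$, and so $k$ divides $2|H|$. We write $\kappa$ for the denominator of $\e\rho$ in lowest terms. Note that $1/\rho\leq\e\kappa$.

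\begin{lemma}\label{lem:div}
\begin{enumerate}[\rm (a)]
\item The integer $\kappa$ divides every nontrivial subdegree, and hence also $v-1$.
\item If $\kappa=1$, then $v$ is odd.
\item If $\e=1$ and $\Delta$ is a nontrivial suborbit other than $\Gamma(\alpha)$, then each $\beta\in\Gamma(\alpha)$ has exactly $\rho|\Delta|$ neighbours in $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\e\rho=\mu/(k/\e)$, the integer $\kappa$ divides $k/\e$. Let $\Delta$ be a nontrivial suborbit outside $\Gamma(\alpha)$. There are $\mu|\Delta|$ edges between $\Delta$ and $\Gamma(\alpha)$. Vertices in the same suborbit have equally many neighbours in $\Delta$, so $k/\e$ divides $\mu|\Delta|$. This count proves (a) and (c). If $\kappa=1$, then $\e=2$ and $k=2\mu$, since $0<\rho<1$. Then $v=1+k+2(k-\lambda-1)$ is odd.
\end{proof}

The next lemma is proved by squaring the vectors of a Euclidean representation, as is done for the Krein conditions and the absolute bound.

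\begin{lemma}\label{lem:eigen}
If $\mathbb{R}^V$ has a nonzero $G$-invariant subspace $U$ of dimension $e$ orthogonal to the constant vectors, then $\sigma\geq 1/e$. In particular, if $\Alt_n\leq G\leq\Sym_n$ and $H$ is intransitive on the $2$-subsets of $\Omega$, then $\sigma>2/n^2$.
\end{lemma}
\begin{proof}
Replacing $U$ by a nonzero projection of it, we may assume that $U$ lies in the eigenspace of a restricted eigenvalue $\theta$. Let $E$ be the orthogonal projection onto $U$. Its diagonal entries all equal $e/v$, so its columns multiplied by $\sqrt{v/e}$ are unit vectors $u_\beta$, for $\beta\in V$. We have $\sum_{\gamma\in\Gamma(\beta)}u_\gamma=\theta u_\beta$. By edge-transitivity, $\langle u_\beta,u_\gamma\rangle=\theta/k$ for all adjacent $\beta$ and $\gamma$.

Put $Z_\beta=u_\beta u_\beta^{\top}-E/e$. For the trace inner product, $\langle Z_\beta,Z_\gamma\rangle=\langle u_\beta,u_\gamma\rangle^2-1/e$. Since $t$ is the least eigenvalue of $A$,
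\[
vk\Big(\frac{\theta^2}{k^2}-\frac1e\Big)=\sum_{\beta,\gamma}A_{\beta\gamma}\langle Z_\beta,Z_\gamma\rangle\geq t\sum_\beta\langle Z_\beta,Z_\beta\rangle=tv\Big(1-\frac1e\Big).
\]
Hence $\sigma^2-1/e\geq-\sigma(1-1/e)$, that is, $(\sigma+1)(\sigma-1/e)\geq0$.

For the last assertion, let $R$ be an $H$-orbit on $2$-subsets. For each $2$-subset $P$, consider the indicator function of $\{\alpha^h : h\in G,\ P\in R^h\}$. These $\binom n2$ functions are non-constant and are permuted by $G$. Subtract their means and let $U$ be the span.
\end{proof}

\begin{lemma}\label{lem:size}
Let $y,z\geq1$, and suppose that $\sigma\geq1/y$ and $v\leq zk(1+\sigma)$. Then
\[
\sqrt{2v}<F(y,z):=(z-1)y^2+zy+2 .
\]
The hypothesis on $z$ holds whenever $z\geq1/\rho$.
\end{lemma}
\begin{proof}
Let $m$ be the multiplicity of a restricted eigenvalue of absolute value $\sigma k$. By Lemma~\ref{lem:basic}(d), $m\sigma^2<v/k-1\leq z-1+z\sigma$. So $m+2<F(y,z)$, while $2v<(m+2)^2$ by the absolute bound. The last assertion follows from \eqref{eq:density}.
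\end{proof}

We also need some facts about permutation groups. In the next lemma, part (a) is due to Jordan \cite[Section 3.3]{DM}. Part (b) is \cite[Corollary 1.2]{Maroti} when $n>24$. The rest can be read from the list of primitive groups of small degree \cite{RD} and from \cite{Atlas}.

\begin{lemma}\label{lem:prim}
Let $H$ be a primitive group of degree $n\geq7$ that does not contain $\Alt_n$.
\begin{enumerate}[\rm (a)]
\item If $H$ contains a cycle of prime length $p$, then $n\leq p+2$. If $H$ contains a double transposition, then $n\leq8$.
\item If $n\geq17$, then $|H|<2^n$, unless $n\in\{23,24\}$, in which case $|H|<2^{28}$.
\item For $n=13,14,15$, we have $|H|\leq5616$, $2184$, $20160$, respectively. If $n=13$, then $11$ does not divide $|H|$.
\item Suppose that $H$ is maximal in $G\in\{\Alt_n,\Sym_n\}$, where $n\in\{7,8,11,12\}$, or $n=9$ and $7$ divides $|H|$. If $G=\Sym_n$, then $H$ is $\AGL_1(7)$, $\PGL_2(7)$, $\AGL_1(11)$ or $\PGL_2(11)$. If $G=\Alt_n$, then $H$ is $\PSL_3(2)$, $\AGL_3(2)$, $\PGaL_2(8)$, $\M_{11}$ or $\M_{12}$.
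\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:index}{\rm\cite[Theorem 5.2A]{DM}}
Let $n\geq10$ and $1\leq m\leq n/2$, and let $Y$ be a subgroup of $\Alt_n$ of index less than $\binom nm$. Then either $Y$ stabilises a set $J\subset\Omega$ with $|J|<m$ and contains $\Alt(\Omega\setminus J)$, or $n$ is even and $Y$ has index $\frac12\binom n{n/2}$.
\end{lemma}

\section{Proof of the main results}\label{sec:proof}

In Propositions~\ref{prop:small}--\ref{prop:prim}, the graph $\Gamma$ and the group $G$ are as in Theorem~\ref{thm:main}, and we keep the notation of Section~\ref{sec:pre}. Thus $H=G_\alpha$ is a maximal subgroup of $G$ not containing $\Alt_n$. As $\Gamma$ is not complete, $G$ is not $2$-transitive on $V$. We often use the fact that $\Gamma$ has diameter $2$.

\begin{proposition}\label{prop:small}
If $n\in\{5,6\}$, then either $\Gamma$ is $T(n)$ or its complement and $G\leq\Sym_n$, or line $4$ or $5$ of {\rm Table~\ref{tbl:main}} holds.
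\end{proposition}
\begin{proof}
We use the maximal subgroups and characters in \cite{Atlas}. If $G\leq\Sym_n$, then up to an automorphism of $G$, the only primitive action that is not $2$-transitive is the action on $2$-subsets. Otherwise $G$ is $\PGL_2(9)$, $\M_{10}$ or $\PGaL_2(9)$, and $v=36$ or $45$.

If $v=36$, then $k$ divides $80$, so $k=10$ or $20$ by Lemma~\ref{lem:tables}(a). The nontrivial constituents of the permutation character of $\Alt_6$ have degrees $5,5,8,8,9$, and $G$ interchanges the first two. So no eigenspace has dimension $15$. Hence $k=10$, and line 4 holds.

If $v=45$, then $k$ divides $64$, and the vertices are the $2$-subsets of the projective line over $\mathbb{F}_9$. The edge set of $T(10)$ is a $G$-orbit and its complement has valency $28$, so $k\leq28$. By Lemma~\ref{lem:tables}(b), line 5 holds.
\end{proof}

From now on, $n\geq7$, so that $G$ is $\Alt_n$ or $\Sym_n$.

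\begin{proposition}\label{prop:subsets}
If $H$ is intransitive on $\Omega$, then $\Gamma$ is $T(n)$ or its complement, or line $3$ or $9$ of {\rm Table~\ref{tbl:main}} holds.
\end{proposition}
\begin{proof}
This case is covered by \cite{CBP}. We include a proof because the same count is needed in Proposition~\ref{prop:two}.

The vertices are the $s$-subsets of $\Omega$, where $2\leq s<u:=n-s$, and we may assume that $s\geq3$. Call $|\alpha\setminus\beta|$ the \emph{separation} of $\alpha$ and $\beta$. The orbitals of $G$ are given by the separation, so $\e=1$, and two vertices are adjacent precisely when they have a certain separation $i$. As $\Gamma$ has diameter $2$, we have $s\leq2i$, and so $i\geq2$.

Fix $\beta\in\Gamma(\alpha)$. Let $\rho_h$ be the proportion of the vertices at separation $h$ from $\alpha$ that are adjacent to $\beta$. By Lemma~\ref{lem:div}(c), $\rho_h=\rho$ whenever $1\leq h\leq s$ and $h\neq i$. Put $j=s-i$ and $j'=u-i$. Exchanging one or two letters of $\alpha$ with letters outside $\alpha$, we find that
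\begin{equation}\label{eq:rho12}
\rho_1=\frac{i(j+j')}{su},\qquad
\rho_2=\frac{\binom i2\binom j2+\binom i2\binom{j'}2+i^2jj'}{\binom s2\binom u2}.
\end{equation}

Suppose that $i\geq3$. The equation $\rho_1=\rho_2$ simplifies to
\begin{equation}\label{eq:amgm}
(j+j')\big(jj'+i(i-1)\big)=2(i+1)jj' .
\end{equation}
This is false if $j=0$. If $j>0$, then the left side is at least $4jj'\sqrt{i(i-1)}$ by the inequality of arithmetic and geometric means, and this exceeds the right side.

Therefore $i=2$ and $s\in\{3,4\}$. If $s=4$, then $\rho_1=1/2$ and $\rho_4=12/(u(u-1))$, and these are never equal. If $s=3$, then
\[
\rho_1=\frac{2(u-1)}{3u}\qquad\text{and}\qquad\rho_3=\frac{6(u-3)}{u(u-1)}
\]
are equal precisely when $u=4$ or $7$. This gives lines 3 and 9.
\end{proof}

\begin{proposition}\label{prop:two}
If $H$ is the stabiliser of a partition of type $a^2$, then line $1$, $2$, $10$ or $11$ of {\rm Table~\ref{tbl:main}} holds.
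\end{proposition}
\begin{proof}
By Example~\ref{ex:rank3}, we may assume that $a\geq6$. Here the \emph{separation} of two vertices is the least number of letters by which a part of one differs from a part of the other; it is at most $a/2$. Again $\e=1$, and adjacency means having a certain separation $i$. We have $\lfloor a/2\rfloor\leq2i$, so $i\geq2$.

Define $\rho_h$ as before, and put $j=a-i$. Then $\rho_1$ and $\rho_2$ are given by \eqref{eq:rho12} with $s=u=a$ and $j'=j$, except in two cases, where an exchange can produce a part that differs from a part of $\beta$ by $j$ letters:
\begin{itemize}
\item if $j=i+1$, we must add $j^2/a^2$ to $\rho_1$ and $2ij\binom j2/\binom a2^2$ to $\rho_2$;
\item if $j=i+2$, we must add $\binom j2^2/\binom a2^2$ to $\rho_2$.
\end{itemize}

Suppose that $i\geq3$. The equation $\rho_1=\rho_2$ reduces to $i=1$ if $j=i+1$, to $i^3-4i^2-i-2=0$ if $j=i+2$, and to \eqref{eq:amgm} otherwise. None of these has an integer solution with $i\geq3$.

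Hence $i=2$, $a\leq9$, $k=\binom a2^2$ and $\rho=\rho_1=4(a-2)/a^2$. For $a=7,8,9$, we have $v=1716$, $6435$, $24310$, respectively, and each value violates the first inequality in \eqref{eq:density}. For $a=6$, we have $\rho=4/9$, but there is a subdegree $200$, contrary to Lemma~\ref{lem:div}(a).
\end{proof}

\begin{proposition}\label{prop:part}
If $H$ is the stabiliser of a partition of type $a^b$ with $a\geq2$ and $b\geq3$, then line $12$ of {\rm Table~\ref{tbl:main}} holds.
\end{proposition}
\begin{proof}
The vertices are the partitions of type $a^b$, and
\[
v=\frac{(ab)!}{(a!)^b\,b!}=\prod_{j=2}^b\binom{ja-1}{a-1}.
\]
We first restrict $a$ and $\rho$. For $0<i<a$, exchanging $i$ letters between two parts of $\alpha$ yields an $H$-invariant set of $\binom b2\binom ai^2$ vertices, or half as many if $2i=a$. By Lemma~\ref{lem:div}, $\kappa$ divides all these numbers.

Let $p$ be any prime divisor of $\kappa$, or let $p=2$ if $\kappa=1$. Then $p$ does not divide $v$. Writing $d(m)$ for the sum of the digits of $m$ in base $p$, Legendre's formula gives $d(ab)=b\,d(a)-b+d(b)$. Since $d(ab)\leq d(a)d(b)$, we obtain
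\[
(d(a)-1)(b-d(b))\leq0 .
\]
So $a$ is a power of $p$, or $b<p$. In the latter case $p$ divides $\kappa$ but not $\binom b2$. Then $p$ divides $\binom ai$ for all $0<i<a$, and again $a$ is a power of $p$. It follows that $\kappa$ is a power of $p$. Taking $i=a/p$, we see that $\kappa$ divides
\[
\kappa_0:=\begin{cases}p^2\binom b2_p&\text{if $p$ is odd},\\[2pt] 2\binom b2_2&\text{if $p=2$},\end{cases}
\]
where $\binom b2_p$ is the $p$-part of $\binom b2$. Therefore
\begin{equation}\label{eq:w}
\rho=x/w\ \text{ for an integer $x$ with $0<x<w$, where }\ w:=2\gcd(\kappa_0,v-1)\leq2a^2b .
\end{equation}

We next compute an eigenvalue. Let $\beta\in\Gamma(\alpha)$, and let $(m_{ij})$ be the $b\times b$ matrix of intersection sizes of the parts of $\alpha$ and $\beta$. Put
\[
S=\sum_{i,j}\binom{m_{ij}}2,\qquad S_0=\frac{n(a-1)}2,\qquad z=\frac{n-1}{a-1}.
\]
So $S_0$ pairs of letters lie together in a part of $\alpha$, and $S$ of these also lie together in a part of $\beta$. The number $S$ is the same for all edges.

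For a $2$-subset $P$ of $\Omega$, let $\chi_P$ be the indicator function of the partitions having $P$ inside a part. Its mean is $1/z$. The stabiliser of $P$ has two orbits on $V$, so $\chi_P-1/z$ is an eigenvector of $A$, for a restricted eigenvalue $\theta=k\varphi$ that does not depend on $P$. Evaluating at $\alpha$ and summing over the $S_0$ pairs inside parts of $\alpha$ gives
\begin{equation}\label{eq:phi}
\varphi=\frac{zS-S_0}{(z-1)S_0}.
\end{equation}
By Lemma~\ref{lem:basic}(c), the numbers $\theta$ and $\theta'$ in \eqref{eq:test} are integers. Moreover $\sigma\geq|\varphi|$.

\case{1} Let $a=2$, so that $b\geq4$. All orbitals of $\Sym_n$ are self-paired. So if $\e=2$, then $G=\Alt_n$ and the arcs form one $\Sym_n$-orbit. Thus we may assume that $\e=1$, and then the denominator of $\rho$ divides $\kappa_0=(b(b-1))_2\leq b$. Also
\[
\varphi=\frac{(2b-1)S-b}{2b(b-1)}\quad\text{with }0\leq S\leq b-2,\qquad\text{and so}\quad|\varphi|\geq\frac1{2b}.
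\]
Lemma~\ref{lem:size} gives $\sqrt{2v}<F(2b,\kappa_0)$. This fails for $b=7$ and $b=8$, where $v=135135$ and $2027025$, and the right side is $226$ and $1922$. It also fails for $b\geq9$, since $F(2b,b)<4b^3$ and $2v>16b^6$. For the remaining values of $b$ we use \eqref{eq:test}, noting that $k$ divides $2^bb!$.

If $b=6$, then $\rho=1/2$ and $\theta'=-30/(11S-6)$. Hence $S=0$ or $1$, and $\theta=-473$ or $472$. Neither value divides $2^6\cdot6!$, whereas $k=10|\theta|$ or $12\theta$.

If $b=5$, then $4\rho\in\{1,2,3\}$ and $\varphi\in\{-1/8,1/10,13/40,11/20\}$. The last two values make $\theta'$ non-integral. The first gives $\theta\in\{-27,-53,-79\}$, and the second gives $\rho=1/2$ and $\theta=52$. In each case $\theta$ divides $k$ but not $3840$.

If $b=4$, then $4\rho\in\{1,2,3\}$ and $\varphi\in\{-1/6,1/8,5/12\}$. The last value makes $\theta'$ non-integral. The first forces $\rho=1/2$ and $(k,\theta,\theta')=(48,-8,3)$. The second gives $\theta\in\{3,7,11\}$, and as $k=8\theta$ divides $384$, we have $(k,\theta,\theta')=(24,3,-6)$. By Lemma~\ref{lem:basic}(b), the multiplicity of $\theta$ is $360/11$ or $200/3$, which is absurd.

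\case{2} Let $(a,b)=(3,3)$. Then $w=18$ and $\varphi=(4S-9)/27$. The four nontrivial suborbits are self-paired, and they have $(k,S)=(36,0)$, $(162,2)$, $(54,3)$ and $(27,5)$. By \eqref{eq:test}, $\rho=11/69$, $5/9$, $7/36$ and $8/129$, respectively. Only the second value satisfies \eqref{eq:w}, and it gives line 12.

\case{3} Let $a\geq3$ and $n\geq12$. We begin with two inequalities.

If $S=0$, then $a\leq b$ and $\varphi=-1/(z-1)$. By Lemma~\ref{lem:size} and \eqref{eq:w},
\begin{equation}\label{eq:S0}
\sqrt{2v}<F(z-1,w)<wz(z-1).
\end{equation}

Suppose that $S>0$. Then a transposition fixes both $\alpha$ and $\beta$. So $\Sym_n$ preserves $\Gamma$, and we take $G=\Sym_n$. Let $\Delta$ be the suborbit consisting of the $(z-1)S_0$ partitions obtained from $\alpha$ by transposing two letters in different parts. There is a partition whose parts meet those of $\alpha$ in at most $\lceil a/b\rceil\leq a-2$ letters, and it cannot be reached from $\alpha$ by two transpositions. Hence $\Delta\neq\Gamma(\alpha)$, and so $\Delta$ is disjoint from $\Gamma(\alpha)$.

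Exactly $S_0-S$ transpositions fix $\beta$ and move $\alpha$. They send $\alpha$ to distinct neighbours of $\beta$ in $\Delta$. Counting the edges between $\Delta$ and $\Gamma(\alpha)$, we obtain
\[
\rho\geq\frac{S_0-S}{(z-1)S_0}=\frac{1-\varphi}{z}.
\]
Since $\rho v=(1-\varphi)(k-\theta')$, it follows that $v\leq z(k-\theta')\leq zk(1+\sigma)$. In particular,
\begin{equation}\label{eq:klow}
k>v/z\ \text{ if }\varphi<0,\qquad k>v/z-1/\varphi\ \text{ if }\varphi>0,
\end{equation}
and Lemmas~\ref{lem:eigen} and~\ref{lem:size} give
\begin{equation}\label{eq:Spos}
\sqrt{2v}<F(n^2/2,z)<zn^4/4\qquad\text{and}\qquad\sqrt{2v}<F(1/|\varphi|,z).
\end{equation}

Now $z<3b/2$ and $w\leq2a^2b$. So both \eqref{eq:S0} and \eqref{eq:Spos} imply that $\sqrt{2v}<3a^4b^5/8$, that is,
\begin{equation}\label{eq:crude}
128\,v<9\,a^8b^{10}.
\end{equation}
Increasing $a$ by one multiplies $v$ by at least $b!$, and increasing $b$ by one multiplies $v$ by at least $55$. Hence $v/(a^8b^{10})$ increases with $a$ and with $b$ in the present range. The inequality \eqref{eq:crude} fails for $(a,b)=(11,3)$, $(7,4)$, $(5,5)$, $(4,6)$ and $(3,8)$. As $a$ is a prime power, only the twelve pairs in Table~\ref{tbl:part} remain.

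\begin{table}[ht]
\centering\small
\caption{The remaining actions in Case 3 of Proposition~\ref{prop:part}}\label{tbl:part}
\begin{tabular}{llllll}
\hline\noalign{\smallskip}
$(a,b)$ & $v$ & $w$ & $z$ & $\varphi$ & Possible $S>0$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$(4,3)$ & $5775$ & $4$ & $11/3$ & $(11S-54)/144$ & $3,4,5,6,7$\\
$(5,3)$ & $126126$ & $50$ & $7/2$ & $(7S-60)/150$ & $7,8,9,10$\\
$(7,3)$ & $66512160$ & $98$ & $10/3$ & $(10S-189)/441$ & $19$\\
$(8,3)$ & $1577585295$ & $4$ & $23/7$ & $(23S-588)/1344$ & none\\
$(9,3)$ & $37978905250$ & $18$ & $13/4$ & $(13S-432)/972$ & none\\
$(3,4)$ & $15400$ & $18$ & $11/2$ & $(11S-24)/108$ & $1,2,3$\\
$(4,4)$ & $2627625$ & $8$ & $5$ & $(5S-24)/96$ & $4,5$\\
$(5,4)$ & $488864376$ & $50$ & $19/4$ & $(19S-160)/600$ & none\\
$(3,5)$ & $1401400$ & $18$ & $7$ & $(7S-15)/90$ & $2$\\
$(4,5)$ & $2546168625$ & $8$ & $19/3$ & $(19S-90)/480$ & none\\
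$(3,6)$ & $190590400$ & $18$ & $17/2$ & $(17S-36)/270$ & $2$\\
$(3,7)$ & $36212176000$ & $18$ & $10$ & $(10S-21)/189$ & $2$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

Suppose that $S=0$. Of the six pairs with $a\leq b$, only $(3,4)$ satisfies \eqref{eq:S0}. For this pair, $\varphi=-2/9$ and $W=-9\cdot311$. Then $|\theta|\geq312$ by \eqref{eq:test} and \eqref{eq:w}, so $k\geq1404$. But only $6^4=1296$ partitions meet every part of $\alpha$ in at most one letter, a contradiction.

Therefore $S>0$. The last column of Table~\ref{tbl:part} lists the values of $S$ allowed by the second inequality in \eqref{eq:Spos}. For example, if $(a,b)=(9,3)$, then $|\varphi|\geq1/324$, and $F(324,13/4)=237251<\sqrt{2v}$.

The stabiliser $H_\beta$ contains the direct product of the symmetric groups on the intersections of the parts of $\alpha$ and $\beta$. Since $k=\e|H:H_\beta|$, we have
\begin{equation}\label{eq:l}
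k=\frac{2(a!)^b\,b!}{l},\qquad\text{where $l$ is a multiple of }\ \Pi:=\prod_{i,j}m_{ij}!\,.
\end{equation}
We shall use two consequences of \eqref{eq:test} and \eqref{eq:w}. A prime that divides the numerator of $W$, but not $w$, divides $\theta+1$. A prime that divides the denominator of $W$ divides $x$.

\case{3.1} Let $a=3$ and $b\in\{5,6,7\}$. Then $S=2$, $\Pi=4$ and $\varphi<0$. If $b=6$ or $7$, then \eqref{eq:l} gives $k<v/z$, contrary to \eqref{eq:klow}. If $b=5$, then \eqref{eq:klow} gives $l=4$ or $8$, and so $\theta=-5184$ or $-2592$. Here $W=-9\cdot29\cdot59$, but $59$ does not divide $\theta+1$.

\case{3.2} Let $(a,b)=(3,4)$. If $S=1$, then $W=-18189/11$. So $x=11$, and $\theta'=42/13$ is not an integer. If $S=2$, then $\Pi=4$ and $W=-9\cdot31$. By \eqref{eq:klow} and \eqref{eq:l}, $l\in\{4,8,12,16\}$, so $-\theta\in\{288,144,96,72\}$, and $31$ does not divide $\theta+1$. If $S=3$, then $\Pi\geq6$ and $W=3\cdot467$. Now $\theta=5184/l\leq864$, so $\theta=466$, which does not divide $5184$.

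\case{3.3} Let $(a,b)=(4,4)$. If $S=5$, then $W$ has denominator $19$, whereas $x<8$. If $S=4$, then $\varphi=-1/24$ and $W=-105104$, so $-\theta=1+13138x$ is odd and greater than $3^5$. This is impossible, as $\theta$ divides $2|H|=2^{16}\cdot3^5$.

\case{3.4} Let $(a,b)=(4,3)$. Then $\theta'=36(x-4)/(11S-54)$ is an integer only if $S=5$ or $6$. If $S=5$, then $W$ has denominator $13$, whereas $x<4$. If $S=6$, then $W=526$, so $x=2$ and $\theta=262$. But $k=12\theta$ does not divide $2|H|$.

\case{3.5} Let $(a,b)=(7,3)$, so that $S=19$, $\varphi=1/441$ and $W=5\cdot7^2\cdot617$. A row of $(m_{ij})$ with entries $(3,2,2)$, $(3,3,1)$, $(4,2,1)$ or $(4,3,0)$ contributes $5$, $6$, $7$ or $9$ to $S$, respectively, and any other row contributes at least $10$. Hence $\Pi\in\{55296,62208,82944\}$. By \eqref{eq:klow}, $l<77000$. So $l=55296$ or $62208$, and $\theta=63000$ or $56000$. In neither case does $617$ divide $\theta+1$.

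\case{3.6} Let $(a,b)=(5,3)$. If $S=7$, then $W$ has denominator $23$. So $x\in\{23,46\}$, and $\theta'=3(50-x)/11$ is not an integer.

Let $S\in\{8,9,10\}$. By \eqref{eq:klow}, $l\leq576$. A row with entries $(2,2,1)$, $(3,1,1)$, $(3,2,0)$ or $(4,1,0)$ contributes $2$, $3$, $4$ or $6$ to $S$, respectively, and a row $(5,0,0)$ would force $S\geq14$. This leaves the following possibilities.
\[
\begin{array}{llll}
S & \Pi & W & |\theta|\\ \hline
8 & 144,\ 192 & -5^2\cdot131 & 3840,\ 2880,\ 1920,\ 1440,\ 1280,\ 960\\
9 & 216,\ 288 & 5^2\cdot103 & 1920,\ 1440,\ 960,\ 720\\
10 & 384,\ 432,\ 576 & 2\cdot5\cdot17\cdot53 & 3600,\ 3200,\ 2400
\end{array}
\]
Here $\theta<0$ if $S=8$, and $\theta>0$ otherwise. In the three rows, $\theta+1$ must be divisible by $131$, $103$ and $17$, respectively. This happens only for $S=9$ and $\theta=720$. Then $k=36000$, $\rho=7/25$ and $\theta'=-36$. By Lemma~\ref{lem:basic}(b), $\theta$ has multiplicity $4504500/756$, which is not an integer.
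\end{proof}

\begin{proposition}\label{prop:prim}
If $H$ is primitive on $\Omega$, then line $6$, $7$ or $8$ of {\rm Table~\ref{tbl:main}} holds.
\end{proposition}
\begin{proof}
Suppose first that $n\geq9$. By Lemma~\ref{lem:prim}(a), $H$ contains no double transposition, so $v$ is even. Lemma~\ref{lem:div} shows that $\kappa$ is odd and greater than $1$. If $p$ is a prime divisor of $\kappa$, then $p$ divides $|H|$ but not $v$. Thus $H$ contains a $p$-cycle, and $n-2\leq p\leq n$. In particular $n\neq10,16$, and $\kappa\leq n(n-2)$, since $\kappa$ divides $n!$.

By \eqref{eq:density}, $v<2(2\kappa+1)|H|$, and hence
\[
n!<4(2\kappa+1)|H|^2<8n^2|H|^2 .
\]
For $n\geq17$, this contradicts Lemma~\ref{lem:prim}(b). For $n\in\{13,14,15\}$, we have $\kappa=13$, and the first inequality contradicts Lemma~\ref{lem:prim}(c).

So for every $n\geq7$, the group $H$ appears in Lemma~\ref{lem:prim}(d). If $H$ is $\AGL_1(11)$ or $\PGL_2(11)$, then $\kappa=11$ and $v=9!>46|H|$, a contradiction. If $H$ is $\PSL_3(2)$ or $\AGL_3(2)$, then $G$ is $2$-transitive of degree $15$. If $H=\PGaL_2(8)$, then $G$ has rank $3$, and line 7 or 8 holds. Two cases remain.

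\case{1} Let $(G,H)$ be $(\Sym_7,\AGL_1(7))$ or $(\Sym_8,\PGL_2(7))$, so that $v=120$. In the first action, elements of $H$ of orders $2$, $3$, $6$ and $7$ fix $8$, $6$, $2$ and $1$ vertices, respectively. So the subdegrees are $1,7,14,14,21,21,42$, and $k\in\{7,14,21,28,42\}$. In the second action, $k\in\{14,21,28,56\}$ by Example~\ref{ex:s8}, and $k=56$ gives line 6. By Lemma~\ref{lem:tables}(c), it remains to exclude $(k,r,t)=(28,12,-2)$ and $(42,2,-12)$.

We use G.~Higman's trace argument \cite[Section 3.7]{Cameron}. As $H$ is $2$-transitive on $\Omega$, all transpositions are conjugate under $H$, and none lies in $H$. Hence a transposition $\tau$ fixes no vertex, and it maps either every vertex or no vertex to a neighbour. Let $c$ be the trace of $\tau$ on the $t$-eigenspace. Then $c$ is an integer, and the trace on the $r$-eigenspace is $-1-c$. Therefore
\[
\operatorname{tr}(A\tau)=k-r-(r-t)c\in\{0,120\}.
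\]
The middle term is $16-14c$ or $40-14c$, a contradiction.

\case{2} Let $(G,H)$ be $(\Alt_{11},\M_{11})$ or $(\Alt_{12},\M_{12})$, so that $v=2520$. The first action is the restriction of the second. By \cite{Atlas}, the nontrivial constituents of the permutation character have degrees $132,462,825,1100$ for $\Alt_{11}$, and $132,462,1925$ for $\Alt_{12}$. So the ranks are $5$ and $4$.

The group $\M_{12}$ is $5$-transitive with minimal degree $8$. Hence the cosets containing a $3$-cycle form a suborbit of length $440$. Each of the $1485$ double transpositions is a factor of exactly two of the $495$ involutions of shape $2^4$ in $\M_{12}$, so the cosets containing a double transposition form a suborbit of length $495$. The last suborbit has length $1584$. Under $\M_{11}$, the first suborbit splits into orbits of lengths $110$ and $330$. Thus $k\in\{110,330,440,495,1584\}$, and $k=440$ only if $G=\Alt_{12}$.

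The multiplicities are sums of the degrees above, so $\{f,g\}$ is one of
\begin{gather*}
\{132,2387\},\quad\{462,2057\},\quad\{594,1925\},\\
\{825,1694\},\quad\{957,1562\},\quad\{1100,1419\},\quad\{1232,1287\},
\end{gather*}
and only the first three are possible for $\Alt_{12}$. Put $Q=vk(v-k-1)$. By Lemma~\ref{lem:basic}(c) and (d), $Q/(fg)$ is the square of an integer.

If $k=110$, $330$ or $495$, then $Q$ is divisible exactly once by $73$, $199$ or $23$, respectively, and this prime does not divide $fg$. If $k=1584$, then $17$ divides $Q$ exactly once, so $\{f,g\}=\{462,2057\}$. But then $11^3$ divides $fg$ and not $Q$. If $k=440$, then $Q=2^6\cdot3^5\cdot5^2\cdot7^2\cdot11^2$, so $\{f,g\}=\{594,1925\}$, and $Q/(fg)=2^5\cdot3^2\cdot7$ is not a square. Each case is therefore impossible.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
The case $n\leq6$ is Proposition~\ref{prop:small}. For $n\geq7$, the maximal subgroup $H$ is the stabiliser of a subset, the stabiliser of a partition into equal parts, or primitive on $\Omega$. These possibilities are covered by Propositions~\ref{prop:subsets}--\ref{prop:prim}. All the listed pairs $(\Gamma,G)$ occur by Section~\ref{sec:examples}.\qed

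\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:large}.}
Let $X=\Alt_n$ and $H=G_\alpha$. If $X$ had two orbits on $V$, then $\Gamma$ would be disconnected or bipartite by edge-transitivity. So $X$ is transitive, and some $3$-cycle moves $\alpha$. This gives a nontrivial subdegree less than $n^3/3$, and Lemma~\ref{lem:div}(a) yields $1/\rho<n^3$.

If $H$ is primitive on $\Omega$, then \eqref{eq:density} and Lemma~\ref{lem:prim}(b) give $n!/2\leq v|H|<2(1+n^3)4^n$, which is false. So $H$ is intransitive on $2$-subsets. By Lemmas~\ref{lem:eigen} and~\ref{lem:size}, $\sqrt{2v}<F(n^2/2,n^3)<n^7$. As $n\geq10^5$, it follows that $v<n^{14}<\binom n{18}$.

By Lemma~\ref{lem:index}, $H\cap X$ stabilises a set $J$ of size $j$, with $1\leq j\leq17$, and contains $\Alt(\Omega\setminus J)$. Then $H$ also stabilises $J$, since $\Omega\setminus J$ is the only orbit of $H\cap X$ of its length. Call $J^h$ the \emph{support} of the vertex $\alpha^h$, for $h\in G$, and let $\Sigma$ be the set of vertices with support $J$. The setwise stabiliser $X_J$ is transitive on $\Sigma$, and it acts there through its quotient $X_J/\Alt(\Omega\setminus J)\cong\Sym(J)$.

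Suppose that $|\Sigma|>1$. Then some transposition in $\Sym(J)$ moves $\alpha$. The images of $\alpha$ under these transpositions form an $H$-invariant set, so there is a nontrivial subdegree at most $\binom{17}2=136$. Hence $1/\rho\leq272$, and $v<273k$ by \eqref{eq:density}. The proportion of vertices whose support meets $J$ is at most $j^2/n\leq289/n<1/273$. By edge-transitivity, adjacent vertices therefore have disjoint supports.

Let $\beta\in\Gamma(\alpha)$ have support $J'$. The group $\Alt(\Omega\setminus J')\cap X_J$ fixes $\beta$ and induces $\Sym(J)$ on $J$, so it is transitive on $\Sigma$. Thus $\beta$ is adjacent to every vertex of $\Sigma$. It follows that all vertices of $\Sigma$ have the same neighbours, and so $\mu=k$, a contradiction.

Therefore $\Sigma=\{\alpha\}$, and $H=G_J$ is maximal in $G$. The result now follows from Theorem~\ref{thm:main}.\qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:main}.}
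In every example of Section~\ref{sec:examples}, the arcs form a single orbital of $G$. All lines of Table~\ref{tbl:main} have $n\leq10$, and the action on $2$-subsets has rank $3$.\qed

\end{document}
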